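# Percolation for stationary voter models in dimensions three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stationary measures of the nearest-neighbour voter model have a non-trivial percolation phase transition on $\mathbb Z^4$, and that they percolate at high density on $\mathbb Z^3$. Both questions were left open by Ráth and Valesin. The proof covers finite-range voter models with simultaneous updates, including all broadcast voter models on $\mathbb Z^d$. For $d\ge4$ it gives exponential decay of connection probabilities at low density. We do not prove absence of percolation at low density on $\mathbb Z^3$, but we reduce it to the total disconnectedness of the support of super-Brownian motion.

## 1. Introduction

### The models

Let $d\ge3$. Write $|\cdot|$ for the sup norm, $B(x,r)$ for the closed ball in $\mathbb Z^d$, and $B(r)=B(0,r)$. Fix an integer $R\ge1$ and a rate $r_f\ge0$ for each map $f:B(R)\to B(R)$. Let $f_z$ send $x\in B(z,R)$ to $z+f(x-z)$ and fix all other sites. A configuration $\xi\in\{0,1\}^{\mathbb Z^d}$ jumps to $\xi\circ f_z$ at rate $r_f$.

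For the dual process, give each pair $(f,z)$ an independent Poisson clock of rate $r_f$, located at $z$. When this clock rings, a walker at $y$ moves to $f_z(y)$. Let $\Phi_{s,t}(x)$ be the position at time $t$ of the walker that is at $x$ at time $s$, and put $\Phi_t=\Phi_{0,t}$. We speak of a *finite-range voter model* if:

* **(A1)** the random walk $X_t=\Phi_t(0)$ is irreducible and has mean zero;
* **(A2)** $P(\Phi_1(x)=\Phi_1(y))>0$ for all $x,y$.

Two sites are in the same *class* if their walkers eventually meet. Declare each class *open* (opinion 1) with probability $\alpha$, independently. The resulting law $\mu_\alpha$ is stationary and stochastically increasing in $\alpha$. Define

$$\alpha_c=\sup\{\alpha:\ \mu_\alpha\text{-a.s. all nearest-neighbour clusters of open sites are finite}\}.$$

Examples are the nearest-neighbour and spread-out voter models, the voter model with stirring, and the $\Lambda$-broadcast voter models of Astoquillca, González Casanova and dos Santos [3], for any $\Lambda\neq0$ and any range. In a broadcast model, $f$ sends a set of neighbours of $0$ to $0$. In each example (A2) holds because one walker can step towards the other by an update that either fixes the other or merges the two. In each example the $\mu_\alpha$ are exactly the extremal stationary measures [9, 2, 3].

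### Previous results

The question whether $0<\alpha_c<1$ goes back to Lebowitz and Saleur [11] and to Bricmont, Lebowitz and Maes [7]. Their main concern was the nearest-neighbour model on $\mathbb Z^3$; see also the simulations in [12]. The difficulty is that classes are infinite and correlations decay only like $|x-y|^{2-d}$.

Ráth and Valesin [16] proved $0<\alpha_c<1$ for the classical model when $d\ge5$, and when $d=3,4$ and the range is large enough. They obtained stretched-exponential decay at low density, and left open the case $d=3,4$ with small range. The later results in these dimensions are also perturbative: $\alpha_c$ tends to the Bernoulli threshold as the range [17] or the stirring rate [4] tends to infinity. To our knowledge, neither $\alpha_c>0$ nor $\alpha_c<1$ was known for the nearest-neighbour model in dimension 3 or 4.

### New results

**Theorem 1.** *For every finite-range voter model on $\mathbb Z^d$:*

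1. *If $d\ge4$, then $0<\alpha_c<1$.*
2. *If $d\ge3$ and $\alpha$ is close enough to 1, then $\mu_\alpha$-a.s. the plane $\mathbb Z^2\times\{0\}^{d-2}$ contains an infinite open nearest-neighbour path. In particular $\alpha_c<1$ when $d=3$.*

This follows from a quantitative statement. An *$\ell$-chain* is a finite sequence whose consecutive points are at distance at most $\ell$. Fix an integer $\ell\ge1$ and set

$$\begin{array}{llll}
H=\mathbb Z^d,& m=d,& \psi(r)=r&\text{if } d\ge4,\\
H=\mathbb Z^2\times\{-\ell,\dots,\ell\},& m=2,&\psi(r)=r/(2+\log r)^2&\text{if } d=3.
\end{array}$$

The set $H$ is invariant under the group $G=\mathbb Z^m\times\{0\}^{d-m}$. Note that $m\le 2d-4$, with equality exactly when $d=3,4$.

**Theorem 2.** *There are $\alpha_0,c>0$, depending on the model and $\ell$, such that for all $\alpha\le\alpha_0$ and $n\ge1$,*

$$\mu_\alpha(\text{an open $\ell$-chain in $H$ joins $0$ to a site $x$ with }|x|\ge n)\le e^{-c\psi(n)}.\tag{1}$$

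For $d\ge4$ the order of the exponent is optimal, since a segment of $n+1$ sites is open with probability at least $\alpha^{n+1}$. So Theorem 2 also improves [16] when $d\ge5$.

For the remaining inequality, $\alpha_c>0$ in $d=3$, our result is conditional. Let $\mathcal S$ be the closed support at time 1 of super-Brownian motion in $\mathbb R^d$, under its canonical measure conditioned on survival. It is totally disconnected for $d\ge4$ [13, 1]. For $d=3$ this is a long-standing open problem; see [14]. A heuristic link with voter percolation was pointed out in [16].

**Theorem 3.** *Suppose $\mathcal S\subset\mathbb R^3$ is a.s. totally disconnected. Then the nearest-neighbour voter model on $\mathbb Z^3$ satisfies Theorem 2 with $H=\mathbb Z^3$, and hence $0<\alpha_c<1$.*

### Outline

Call the sets $\Phi_t^{-1}(y)$ *families*. A chain crossing a box of side $M\gg\sqrt t$ must use an unusually wide family, or two distinct families that touch. The same dichotomy underlies Perkins's proof of total disconnectedness in $d\ge4$ [13].

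For $M$ a large multiple of $\sqrt t$, there are $O(M^m)$ touching pairs in the box. When $\alpha\le M^{2-d}$, a typical pair costs about $M^{4-2d}$ to open. In dimensions 3 and 4 these powers cancel exactly, so we need two things. Section 3 shows that the number of distinct touching pairs is in fact $o(M^m)$. Section 4 shows that the cost stays of order $M^{2-d}$ per family when many boxes are considered together. Section 5 combines this cost with a coarse-graining into a finite-size criterion, which Section 6 verifies.

Constants $c,C>0$ depend only on the model and $\ell$, unless indicated otherwise.

## 2. Estimates for the dual process

Let $p_s(x)=P(X_s=x)$ and let $\kappa$ be the jump rate of $X$. We use the following standard bounds for a finite-range walk satisfying (A1); see [10]. For $s\ge1$ and $u\ge0$,

$$P\Big(\sup_{s'\le s}|X_{s'}|\ge u\sqrt s\Big)\le Ce^{-u},\qquad p_s(x)\le Cs^{-d/2}e^{-c|x|/\sqrt s}.\tag{2}$$

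Also $p_s(x)\ge c_Ks^{-d/2}$ when $|x|\le K\sqrt s$. The same bounds hold for the difference of two independent copies of $X$.

**Retiring walkers.** Start finitely many walkers from distinct sites. Suppose each is *retired* at a stopping time in $[0,\infty]$, in such a way that the unretired walkers are always more than $2R$ apart. Let $X^i$ follow walker $i$ up to and including its retirement, and use fresh independent increments afterwards. No clock can move two unretired walkers. So $(X^i)$ jumps one coordinate at a time, each with the rates of $X$. Hence *the $X^i$ are independent random walks*. The walkers themselves continue to follow $\Phi$.

**Densities.** Let a subgroup of $\mathbb Z^d$ act freely on countable sets $S$ and $S'$. The *density* of a random set $U\subset S$ with invariant law is the sum of $P(u\in U)$ over one $u$ from each orbit. Let $\phi:S\to S'$ be a random map such that $(U,\phi)$ has invariant law. By the mass transport principle, the density of $U$ is the sum of $E|U\cap\phi^{-1}(v)|$ over one $v$ from each orbit of $S'$. Thus *taking the image under $\phi$ cannot increase density*.

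**Lemma 4.** *For $K,\delta>0$ there are $t_0$ and $c_{K,\delta}>0$ such that, if $t\ge t_0$, $A\subset B(x,K\sqrt t)$ and $|A|\ge\delta t^{d/2-1}$, then*
$$E|\Phi_t(A)|\le(1-c_{K,\delta})|A|.$$

*Proof.* Let $n=\lfloor\varepsilon t^{d/2-1}\rfloor$, with $\varepsilon\le\delta$ to be chosen. At least half of $A$ can be split into groups of size $n$, and $|\Phi_t(\cdot)|$ is subadditive. So we may assume $|A|=n$.

Whenever two unretired walkers are within distance $2R$, retire both and call them a couple, breaking ties in a fixed order. Let $Q$ be the number of couples formed by time $t-1$. By (A2) and the strong Markov property, each couple merges within one unit of time with probability at least $c$. Couples are disjoint, so $E|\Phi_t(A)|\le n-cEQ$.

Join $i$ and $j$ by an edge if $X^i_s=X^j_s$ for some integer $s\in[t/2,t-1]$. The expected number of such $s$ is at least $c_Kt^{1-d/2}$. Given that there is one, the expected number is at most $C$, by transience. So each edge has probability at least $c_Kt^{1-d/2}$. Given $X^i$, the edges at $i$ are independent, and each has probability at most $Ct^{1-d/2}$ by (2).

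Deleting one edge from each pair of adjacent edges leaves a matching. Every edge has an endpoint retired by time $t-1$, so $2Q$ is at least the size of this matching. Therefore
$$2EQ\ge c_Kn^2t^{1-d/2}-Cn^3t^{2-d}.$$
For small $\varepsilon$ and large $t$ this is at least $c_K\varepsilon n/4$. ∎

Put $\rho(t)=P(0\in\Phi_t(\mathbb Z^d))$ and $\Delta_t(x)=\sup_{s\le t}|\Phi_s(x)-x|$. Part (i) below is the bound of Bramson and Griffeath [6], and we follow their iteration.

**Lemma 5.** *(i) $\rho(t)\le C/t$ for all $t>0$.*

*(ii) For $t=2^k$, $k\in\mathbb N$, $u\ge1$ and $y\in\mathbb Z^d$,*
$$P\big(\exists x:\ \Phi_t(x)=y,\ \Delta_t(x)\ge u\sqrt t\big)\le Ct^{-1}e^{-cu}.$$

*Proof.* (i) Take $t_0$ from Lemma 4 with $K=\delta=1$. Let $s$ be the least perfect square with $s\ge\max(t_0,2/\rho(t))$, so that $s\le C/\rho(t)$. Tile $\mathbb Z^d$ by cubes of side $\sqrt s$. A cube contains on average at least $2s^{d/2-1}$ points of $\Phi_t(\mathbb Z^d)$. So the cubes with at least $s^{d/2-1}$ points carry at least half of the density.

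Applying Lemma 4 in these cubes gives $\rho(t+s)\le(1-c)\rho(t)$. Hence $1/\rho(t+s)\ge1/\rho(t)+cs$. Iterating from time 0 gives times $T_k\uparrow\infty$ with $T_k\le C/\rho(T_k)$, and therefore also $T_{k+1}\le C/\rho(T_k)$. Since $\rho$ is non-increasing, (i) follows.

(ii) Let $I_0=[0,1]$ and $I_i=[2^{i-1},2^i]$ for $1\le i\le k$. Let $s_i$ be the left endpoint of $I_i$, and put $c_0=1-2^{-1/4}$. If $\Delta_t(x)\ge u\sqrt t$, then during some $I_i$ the walker moves at least $c_0u2^{(i-k)/4}\sqrt t$ from its position at time $s_i$.

By (i), (2) and independence, the sites of $\Phi_{s_i}(\mathbb Z^d)$ from which this happens have density at most $C2^{-i}\exp(-c_0u2^{(k-i)/4})$. Take their images under $\Phi_{s_i,t}$ and sum over $i$. ∎

**Lemma 6.** *For all $x,x'$, all $v\ne0$ and $t\ge1$, we have $P(\Phi_t(x')-\Phi_t(x)=v)\le Ct^{-d/2}$.*

*Proof.* The difference $D_s=\Phi_s(x')-\Phi_s(x)$ is a Markov chain absorbed at 0. Outside $B(2R)$ it moves as the difference of two independent walks. Let $S=B(2R)\setminus\{0\}$ and let $\sigma_0$ be the hitting time of $S$. Put $\sigma_{k+1}=\inf\{s\ge\sigma_k+1:D_s\in S\}$. By (2), uniformly in the starting point,

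$$P(D_s=v,\ \sigma_0>s)+P(\sigma_0\in[s,s+1])\le C(1+s)^{-d/2}.\tag{3}$$

By the Markov property at time $\sigma_k+1$, the same bound holds for the conditional probability that $\sigma_{k+1}-\sigma_k\in[s,s+1]$. By (A2), there is $\theta\in(0,1)$ such that each increment $\sigma_{k+1}-\sigma_k$ is finite with conditional probability at most $\theta$.

If $\sigma_k\in[s,s+1]$, then one of the $k+1$ increments $\sigma_i-\sigma_{i-1}$ is at least $s/(k+1)$, where $\sigma_{-1}=0$. Sum over $i$ and over the value of $D_{\sigma_i}\in S$. Given that value, the later increments are independent of the past. Once all other increments are fixed, the $i$th must lie in a given interval of length one. Thus

$$\sum_kP(\sigma_k\in[s,s+1])\le C\sum_k(k+1)\theta^{k-1}\Big(1+\frac s{k+1}\Big)^{-d/2}\le C(1+s)^{-d/2}.$$

Now decompose $\{D_t=v\}$ according to the last $\sigma_k\le t$, if there is one, and apply (3) from time $\sigma_k+1$. Since $d\geq 3$,
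$$P(D_t=v)\le Ct^{-d/2}+C\sum_{0\le n\le t}(1+n)^{-d/2}(1+t-n)^{-d/2}\le Ct^{-d/2}.\qquad∎$$

## 3. Few pairs of families touch

Let
$$\mathcal E_t=\{(\Phi_t(x),\Phi_t(x')):\ x,x'\in H,\ |x-x'|\le\ell\},$$
and let $\pi(t)$ be its density under the diagonal action of $G$. An ordered pair of families is counted once, however often the two touch. The function $\pi$ is finite and non-increasing.

**Proposition 7.** $t^{(m+4-2d)/2}\,\pi(t)\to0$ *as* $t\to\infty$.

*Proof.* This is clear if $m<2d-4$. Let $m=2d-4$, and suppose that $\pi(t)\downarrow\pi_\infty>0$.

Call $(y,y')\in\mathcal E_t$ *short* if $|y-y'|\le K\sqrt t$ and $\operatorname{dist}(y,G)\le K\sqrt t$. Any other pair is the image of a pair in $\mathcal E_0$ one of whose walkers has moved at least $(K\sqrt t-\ell)/2$. By (2) we can therefore fix $K\ge1$ so that short pairs have density at least $\pi_\infty/2$ for all $t\ge1$.

Let $A_y$ be the set of $y'$ such that $(y,y')$ is a short pair. It is empty unless $y\in\Phi_t(\mathbb Z^d)$. By Lemma 5(i) and $m=2d-4$,

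$$\sum_{y\in\mathbb Z^d/G}E|A_y|\ge\frac{\pi_\infty}2,\qquad\sum_{y\in\mathbb Z^d/G}P(A_y\ne\emptyset)\le(3K\sqrt t)^{d-m}\rho(t)\le C_Kt^{1-d/2}.$$

With $\delta=\pi_\infty/(4C_K)$, it follows that
$$\sum_{y\in\mathbb Z^d/G}E\big[|A_y|;\ |A_y|\ge\delta t^{d/2-1}\big]\ge\frac{\pi_\infty}4.$$

We obtain $\mathcal E_{2t}$ from $\mathcal E_t$ by applying the independent map $\Phi_{t,2t}$ to the second coordinate and then to the first. The first operation reduces the number of pairs with first coordinate $y$ by at least $|A_y|-|\Phi_{t,2t}(A_y)|$. By Lemma 4 it lowers the density by at least $c_{K,\delta}\pi_\infty/4$. The second operation does not raise the density. So $\pi(2t)\le\pi(t)-c_{K,\delta}\pi_\infty/4$ for all large $t$, which is impossible. ∎

## 4. The cost of opening a sparse set

For a scale $M\ge4R$, define the cost of a set of one or two sites by
$$\omega(\{y\})=M^{2-d},\qquad\omega(\{y,y'\})=M^{2-d}\,(|y-y'|\wedge M)^{2-d}\quad(y\ne y').$$

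**Proposition 8.** *For every $A\ge1$ there is $C_A$, independent of $M$, with the following property. Let $Y_1,\dots,Y_q$ be sets of one or two sites, at mutual distances at least $M$. Suppose their union $Y$ satisfies*
$$|Y\cap B(x,rM)|\le A\psi(r)\quad\text{for all }x\in\mathbb Z^d,\ r\ge1.$$
*Then for all $\alpha\le M^{2-d}$,*
$$\mu_\alpha(Y\text{ is open})\le\prod_{i=1}^qC_A\,\omega(Y_i).$$

For comparison, the annihilating-walk bound used in [16, 17, 4] gives a cost of order $M^{(2-d)/2}$ per point for such sets of singletons. That is too weak for our purpose.

*Proof.* **Step 1: forests.** Start a walker from each $u\in Y$. Whenever two unretired walkers are within distance $2R$, retire the one that is *farther from its own starting point*, and call the other its parent. Resolve ties and simultaneous encounters one at a time in a fixed order.

A parent is unretired when it is chosen, so this defines a rooted forest on $Y$. The roots never meet, so they lie in distinct classes. If $v$ is the parent of $u$, the triangle inequality shows that the following event occurs:
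$$E_{uv}=\big\{\exists s:\ |X^u_s-X^v_s|\le2R,\ \ |X^u_s-u|\ge\tfrac12|u-v|-R\big\}.$$
For a rooted forest $F$, let $E_F$ be the intersection of the $E_{uv}$ over its child–parent edges. Then
$$\mu_\alpha(Y\text{ is open})\le\sum_F\alpha^{\#\text{roots}(F)}P(E_F).$$

For $\varepsilon\in(0,1]$ put $w_{uv}=\varepsilon(|u-v|\wedge M)^{d-2}$, and let $w(F)$ be the product of these weights over the edges of $F$. In each two-point set $Y_i$, at most one point has the other as its parent. Every edge between different sets $Y_i$ has weight $\varepsilon M^{d-2}$. Since $\alpha\le M^{2-d}$,
$$\alpha^{\#\text{roots}(F)}\le\varepsilon^{-|Y|}\,w(F)\prod_i\omega(Y_i).$$
It therefore suffices to find $\varepsilon=\varepsilon(A)$ such that
$$\sum_Fw(F)P(E_F)\le3^{|Y|}.\tag{4}$$

**Step 2: a bound uniform in the parent's position.** For $v\in Y$ and integers $n\ge0$, let
$$a_n(v)=\sup_x\sum_{u\in Y\setminus\{v\}}w_{uv}\,p_{n+2}(x-u)\,\mathbf 1\{|x-u|\ge\tfrac12|u-v|-R\}.$$
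Put $h_n(r)=\sup\{p_{n+2}(x):|x|\ge r/4-R\}$. By (2), $\sum_nh_n(r)\le Cr^{2-d}$ for $r\ge1$.

If $v$ has a partner $u$ in its set $Y_i$, then $u$ contributes at most $\varepsilon|u-v|^{d-2}h_n(|u-v|)$ to $a_n(v)$. Every other contributing $u$ has $|x-u|\ge M/4$. For $k\ge0$, those with $2^{k-2}M\le|x-u|<2^{k-1}M$ contribute at most $\varepsilon M^{d-2}A\psi(2^k)h_n(2^kM)$ in total. Hence

$$\sum_na_n(v)\le C\varepsilon+CA\varepsilon\sum_{k\ge0}\psi(2^k)2^{-k(d-2)}\le CA\varepsilon.\tag{5}$$

**Step 3: an exponential weight.** For a path $\gamma$, let $J_n(\gamma)$ be its number of jumps in $(n,n+1]$. Put $C_1=2e^{2\kappa}|B(2R)|$ and
$$\Theta_v(\gamma)=\exp\Big(C_1\sum_na_n(v)\,(1+J_n(\gamma))\Big).$$
The variables $J_n(X^u)$ are independent Poisson with mean $\kappa$. By (5) we can fix $\varepsilon=\varepsilon(A)$ so that, for all $u\in Y$,
$$E\,\Theta_u(X^u)\le2,\qquad\sum_n\big(e^{C_1a_n(u)}-1\big)\le1.$$

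Tilting the law of $X^u$ by $\Theta_u$ multiplies its jump rate on $(n,n+1]$ by $e^{C_1a_n(u)}$ and leaves its steps unchanged. So the tilted walk has the law of $(X^u_{\tau(s)})_{s\ge0}$, for a deterministic time change with $s\le\tau(s)\le s+1$. A walk that visits $x$ during $[n,n+2]$ stays there until time $n+2$ with probability at least $e^{-2\kappa}$. Therefore
$$E\big[\Theta_u(X^u);\ X^u\text{ visits $x$ during }[n,n+1]\big]\le2e^{2\kappa}p_{n+2}(x-u).$$

At most $|B(2R)|(1+J_n(\gamma))$ sites lie within distance $2R$ of $\gamma([n,n+1])$. A union bound over $n$ and over these sites gives, for every $\gamma$,

$$\sum_{u\ne v}w_{uv}\,E\big[\Theta_u(X^u);E_{uv}\ \big|\ X^v=\gamma\big]\le\log\Theta_v(\gamma).\tag{6}$$

**Step 4: summing over trees.** We use the induction familiar from cluster expansions. Let $S^h_v(\gamma)$ be the sum of $w(T)P(E_T\mid X^v=\gamma)$ over all trees $T$ on subsets of $Y$ with root $v$ and height at most $h$. We claim that $S_v^h\le\Theta_v$. This holds for $h=0$, since $S_v^0=1$.

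Given $X^v$, the subtrees attached to $v$ involve independent walks. Dropping the requirement that they be disjoint gives
$$S_v^{h+1}(\gamma)\le\prod_{u\ne v}\Big(1+w_{uv}\,E\big[S^h_u(X^u);E_{uv}\ \big|\ X^v=\gamma\big]\Big).$$
By the induction hypothesis and (6), this is at most $\Theta_v(\gamma)$, which proves the claim.

The trees of a forest also involve independent walks. So the left side of (4) is at most $\prod_v(1+E\,\Theta_v(X^v))\le3^{|Y|}$. ∎

## 5. A finite-size criterion

The next lemma is a variant of the coarse-graining schemes of Sznitman [18], Ráth [15], and Goswami, Rodriguez and Severo [8].

**Lemma 9.** *For each $n\ge64$ there are an integer $N\ge c\psi(n)$ and a collection $\mathcal Z$ of at most $C^N$ subsets of $\mathbb Z^d$, each of size $N$, such that:*

* *every 1-chain from $0$ that reaches distance $n$ contains a member of $\mathcal Z$;*
* *for $r\ge1$, each $Z\in\mathcal Z$ has at most $C\psi(r)$ points in any set of diameter at most $r$.*

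*Proof.* Let $L_0=16$ and $L_{k+1}=L_k^2$. Put $g_k=L_k+\sqrt{L_k}$ if $d\ge4$, and $g_k=4L_k$ if $d=3$. Let $b_k=\lfloor L_{k+1}/g_k\rfloor$, $N_0=1$ and $N_{k+1}=b_kN_k$. For $d\ge4$ we have $1-2L_k^{-1/2}\le b_k/L_k\le1$, and for $d=3$ we have $b_k/L_k=1/4$. Hence

$$c\le N_k/L_k\le1\quad(d\ge4),\qquad N_k/L_k=(\log_2L_k)^{-2}\quad(d=3).\tag{7}$$

*Construction.* The only level-0 set at $x$ is $\{x\}$. For $1\le b\le b_k$, a *$(k+1,b)$-set at $x$* is a union of pieces $Z_0,\dots,Z_{b-1}$, where $Z_i$ is a level-$k$ set at some point of $B(x,L_{k+1})$ and
$$Z_i\subset\{y:\ ig_k\le|y-x|\le ig_k+L_k\}.$$
It has $bN_k$ points. A level-$(k+1)$ set is a $(k+1,b_k)$-set.

A 1-chain from $x$ that reaches distance $bg_k$ crosses each of these $b$ shells. So each shell contains a subchain whose endpoints are at least $L_k$ apart. By induction on $k$, using $b_kg_k\le L_{k+1}$, the chain contains a $(k+1,b)$-set at $x$.

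Given $n$, choose $k$ with $g_k\le n<g_{k+1}$, and put $b=\min(b_k,\lfloor n/g_k\rfloor)$. Then $n/8\le bg_k\le n$. Let $\mathcal Z$ consist of the $(k+1,b)$-sets at 0. By (7), $N=bN_k\ge c\psi(n)$.

*Counting.* If there are $\nu_j$ level-$j$ sets at a point, then there are at most $((3L_{j+1})^d\nu_j)^{b'}$ sets of type $(j+1,b')$ at a point. Iterating,
$$\frac{\log|\mathcal Z|}N\le\sum_{j\ge0}\frac{d\log(3L_{j+1})}{N_j}<\infty.$$

*Sparsity.* Let $D$ have diameter at most $r$. We may assume $r\ge16$, and choose $h$ with $L_h\le r<L_{h+1}$. The pieces of a $(j+1,b')$-set are at least $\sqrt{L_j}$ apart, so $D$ meets at most one of them if $j\ge h+2$. Since the shells have period $g_j$, the set $D$ meets at most two pieces if $j=h+1$, and at most $3r/L_h$ pieces if $j=h$. Thus $|Z\cap D|\le6rN_h/L_h\le C\psi(r)$, by (7). ∎

Fix $t>0$ and an integer $M\ge4(R+\ell)$. A *crossing* is an $\ell$-chain in $H\cap B(2M)$ of diameter at least $M$.

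A *certificate* is a collection of random weights $W_j(Y)\ge0$, indexed by integers $j\ge1$ and sets $Y\subset B(jM)$ of one or two sites, with two properties.

* **Locality.** $W_j$ depends only on the clocks located in $B(jM)$, up to time $t$.
* **Covering.** Almost surely, for every $\zeta\in\{0,1\}^{\mathbb Z^d}$ such that $\zeta\circ\Phi_t$ has an open crossing, there is $j$ with
$$\sum_YW_j(Y)\,\mathbf 1\{\zeta\equiv1\text{ on }Y\}\ge1.\tag{8}$$

Put $\beta_j=E\sum_YW_j(Y)\,\omega(Y)$.

**Proposition 10.** *There is $\lambda>0$, independent of $t$ and $M$, with the following property. If some certificate satisfies $\sum_je^{\lambda j}\beta_j\le1$, then (1) holds for all $\alpha\le M^{2-d}$, with $c$ depending on $M$. This remains true for $d=3$ with $H=G=\mathbb Z^3$.*

*Proof.* Colour the classes of the flow $(\Phi_{t,s})_{s\ge t}$. This gives a configuration $\zeta$ of law $\mu_\alpha$, independent of the clocks up to time $t$. The configuration $\xi=\zeta\circ\Phi_t$ also has law $\mu_\alpha$. For $z\in G$, let $V_{z,j}$ be the left side of (8) for the certificate translated by $Mz$.

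Suppose the event in (1) occurs, with $n\ge128M$. Dividing the chain by $M$ and rounding gives a 1-chain in $G$ from 0 that reaches distance $n/(2M)$. Apply Lemma 9 at that distance, so that the rounded chain contains some $Z\in\mathcal Z$.

For each $z\in Z$, the original chain visits $B(Mz,M/2)$ and is not contained in $B(Mz,2M)$. It therefore contains a crossing translated by $Mz$. So $V_{z,j_z}\ge1$ for some $j_z$.

We now make a Vitali selection. Go through $Z$ in order of decreasing $j_z$. Keep $z$ if $|z-z'|>2(j_z+j_{z'})$ for every $z'$ already kept, and call the kept set $Z'$. The balls $B(z,4j_z)$, $z\in Z'$, cover $Z$. By Lemma 9 and $\psi(r)\le r$,
$$\sum_{z\in Z'}j_z\ge c_2N.\tag{9}$$

Fix a possible outcome $(Z',(j_z)_{z\in Z'})$ of this selection. Take any sets $Y_z\subset B(Mz,j_zM)$, $z\in Z'$, of one or two sites. They satisfy $\operatorname{dist}(Y_z,Y_{z'})>(j_z+j_{z'})M$. If $B(x,rM)$ meets at least two of them, then each $Y_z$ that it meets has $j_z<2r$. The corresponding points $z$ then form a subset of $Z$ of diameter at most $6r$. So Proposition 8 applies, with $A$ depending only on $d$.

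The boxes $B(Mz,j_zM)$ are disjoint. Hence the corresponding weights are independent of each other and of $\zeta$. Expanding the product and applying Proposition 8 to $\zeta$ gives
$$P(V_{z,j_z}\ge1\text{ for all }z\in Z')\le E\prod_{z\in Z'}V_{z,j_z}\le\prod_{z\in Z'}C_3\beta_{j_z}.$$

Sum over $Z$ and over all outcomes, using (9). The probability in (1) is at most
$$C^Ne^{-\lambda c_2N}\Big(1+C_3\sum_je^{\lambda j}\beta_j\Big)^N\le\big(C(1+C_3)e^{-\lambda c_2}\big)^N.$$
None of $C,c_2,C_3$ depends on $t$ or $M$. Choose $\lambda$ so that the right side is at most $e^{-N}$. Since $N\ge c\psi(n/(2M))$, this proves (1) for $n\ge128M$. For smaller $n$, the probability is at most $\alpha\le M^{2-d}<1$. ∎

## 6. Proofs of the theorems

Take $t=4^k$ with $k$ large, and $M=K\sqrt t$ with an integer $K\ge2$. Call $x\in B(2M)$ *slow* if $\Delta_t(x)<M/2$. All weights not specified below are zero.

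For $j\ge4$, put $W_j(\{y\})=1$ if $y=\Phi_t(x)$ for some $x\in B(2M)$ with
$$(j-3)M/2\le\Delta_t(x)<(j-2)M/2.$$
These weights are local, because each walker need only be followed until its displacement reaches $(j-2)M/2$. They give (8) whenever an open crossing contains a site that is not slow. By Lemma 5(ii),
$$\beta_j\le M^{2-d}(3jM)^d\,Ct^{-1}e^{-c(j-3)K}\le CK^2j^de^{-c(j-3)K}\qquad(j\ge4).$$
Fix $K$ so large that $\sum_{j\ge4}e^{\lambda j}\beta_j\le1/2$ for all such $t$.

The slow sites and their images under $\Phi_t$ are determined by the clocks in $B(3M)$. It remains to define from them weights $W_3$ that cover all open crossings made of slow sites and satisfy
$$\beta_3\le\tfrac12e^{-3\lambda}.\tag{10}$$

### Proof of Theorem 2

For $y\ne y'$, put $W_3(\{y,y'\})=1$ if $y=\Phi_t(x)$ and $y'=\Phi_t(x')$ for some slow sites $x,x'\in H$ with $|x-x'|\le\ell$.

Two slow sites at distance at least $M$ have different images. So every crossing of slow sites has two consecutive sites with different images. This gives the covering property.

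Let $\varepsilon\in(0,1)$. The expected number of pairs of weight one is at most $CM^m\pi(t)$. So the pairs with $|y-y'|>\varepsilon\sqrt t$ contribute to $\beta_3$ at most
$$CM^m\pi(t)\,M^{2-d}(\varepsilon\sqrt t)^{2-d}.$$
For the remaining pairs, sum over the at most $CM^m$ choices of $(x,x')$ and use Lemma 6. They contribute at most
$$CM^mM^{2-d}\,t^{-d/2}\sum_{0<|v|\le\varepsilon\sqrt t}|v|^{2-d}\le CM^{m+2-d}\varepsilon^2t^{1-d/2}.$$
Substituting $M=K\sqrt t$,
$$\beta_3\le C_K\,t^{(m+4-2d)/2}\big(\varepsilon^{2-d}\pi(t)+\varepsilon^2\big).$$
The exponent of $t$ is not positive. Choose $\varepsilon$ small and then, by Proposition 7, $t$ large. This gives (10), and Proposition 10 completes the proof. ∎

### Proof of Theorem 1

For $d\ge4$, Theorem 2 with $\ell=1$ gives $\alpha_c>0$.

Now let $d\ge3$ and $\alpha\ge1-\alpha_0$. The closed sites under $\mu_\alpha$ have the law of the open sites under $\mu_{1-\alpha}$. Suppose all open clusters of the plane are finite. By planar duality, every square in the plane is then surrounded by a circuit that is a 1-chain of closed sites. So for infinitely many $n$, the site $(n,0,\dots,0)$ starts a closed 1-chain in the plane that reaches distance $n$ from it. By Theorem 2 and the Borel–Cantelli lemma, this has probability zero. ∎

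### Proof of Theorem 3

Take $H=G=\mathbb Z^3$. The family $\Phi_t^{-1}(0)$ has the law of the set of 1's at time $t$ in the voter model started from a single 1 at the origin. Bramson, Cox and Le Gall [5] proved that this set, divided by $\sqrt t$ and conditioned to be non-empty, converges in law in the Hausdorff metric to $\mathcal S$, for a suitable diffusion constant.

Let $\mathcal K(\delta,\eta)$ be the collection of compact sets that contain a $\delta$-chain of diameter at least $\eta$. Its closure lies in $\mathcal K(2\delta,\eta/2)$. A compact set that belongs to $\mathcal K(2\delta,\eta/2)$ for every $\delta>0$ contains a connected set of positive diameter, namely a Hausdorff limit of the chains. So the hypothesis, the portmanteau theorem and Lemma 5(i) give
$$\lim_{\delta\to0}\ \limsup_{t\to\infty}\ t\,P\big(t^{-1/2}\Phi_t^{-1}(0)\in\mathcal K(\delta,\eta)\big)=0\qquad\text{for all }\eta>0.$$

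Fix an integer $q\ge1$ and put $\eta_q=1/3$. For $i=q,\dots,1$ in turn, choose $\eta_{i-1}\in(0,\eta_i/6]$ so that the limsup above is less than $q^{-2}$ when $(\delta,\eta)=(4\eta_{i-1},\eta_i)$. Call a finite set $A$ *bad* if $t^{-1/2}A\in\mathcal K(4\eta_{i-1},\eta_i)$ for some $1\le i\le q$, and *good* otherwise. For large $t$, the family $\Phi_t^{-1}(0)$ is bad with probability at most $1/(qt)$, and $\ell\le\eta_0\sqrt t$.

We claim that an $\ell$-chain in a union of $i\le q$ good sets has diameter at most $2\eta_i\sqrt t$. This is vacuous for $i=0$. For $i\ge1$, let $A$ be one of the sets. By induction, the stretches of the chain outside $A$ have diameter at most $2\eta_{i-1}\sqrt t$. So the visits to $A$, if any, form a $4\eta_{i-1}\sqrt t$-chain. Since $A$ is good, this has diameter at most $\eta_i\sqrt t$. The whole chain then has diameter at most $(\eta_i+6\eta_{i-1})\sqrt t\le2\eta_i\sqrt t$, as claimed.

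Let $A_y$ be the set of slow sites $x$ with $\Phi_t(x)=y$. Since $2\eta_q\sqrt t<M$, a crossing of slow sites meets either a bad set $A_y$ or more than $q$ of the sets $A_y$. So the weights
$$W_3(\{y\})=\mathbf 1\{A_y\text{ is bad}\}+q^{-1}\mathbf 1\{A_y\ne\emptyset\}$$
have the covering property. If $A_y$ is bad, so is $\Phi_t^{-1}(y)$. Hence
$$\beta_3\le M^{-1}|B(3M)|\Big(\frac1{qt}+\frac{\rho(t)}q\Big)\le\frac{CK^2}q.$$
Taking $q$ large and then $t$ large gives (10), and Proposition 10 applies. Thus $\alpha_c>0$, while $\alpha_c<1$ by Theorem 1. ∎
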